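\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\begin{document}
\title[Free boundary minimal surfaces in prisms]{Free boundary minimal surfaces in rectangular prisms from three pendulums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 53A10.}

\begin{abstract}
We give a short elementary proof of the theorem of Choe, Fraser and Schoen that every rectangular prism contains a free boundary minimal surface of genus $0$ with one boundary component inside each face. The surface is the zero set of $\phi_1(x_1)+\phi_2(x_2)+\phi_3(x_3)$, where the $\phi_i$ are the motions of three pendulums, so it is embedded by construction. We fit it to a given prism with the intermediate value theorem. The same argument gives two such surfaces in every prism and four in the cube. Finally we give a short proof of their theorem that immersed surfaces of this type with three reflection symmetries are embedded.
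\end{abstract}

\maketitle

\section{Introduction}

Eigenvalue optimization has become one of the main sources of free boundary minimal surfaces in the ball (see for instance \cite{FS}, \cite{KKMS}). J. Choe, A. Fraser and R. Schoen \cite{CFS} carried the method over to products of balls. Their model was the piece of the Schwarz $P$-surface that lies in a cube, and their main theorem says that the cube can be replaced by any rectangular prism: whatever its side lengths, the prism contains a free boundary minimal surface of genus $0$ with $6$ boundary components, one interior to each face. Their proof finds a min-max critical point of a sum of Steklov--Neumann eigenvalues on a three dimensional moduli space. It needs estimates for the gradient flow as the surface degenerates, and further arguments for multiplicity and embeddedness.

In this paper we obtain the surfaces from a formula. Take three angles $\theta_i\in(0,\pi)$ with sum $2\pi$, and let $\phi_i$ be the motion of a pendulum of length $\sin\theta_i$ released from rest at the angle $\theta_i$. The surface is
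\[
 \phi_1(x_1)+\phi_2(x_2)+\phi_3(x_3)=0 .
\]
It is minimal by the addition formula for the sine. It meets the planes $x_i=\pm T(\theta_i)$ orthogonally, where $T(\theta_i)$ is the duration of one swing, because the $i$th pendulum is at rest at those times. It remains to make the three numbers $T(\theta_i)$ proportional to the sides of the prism. As they are values of a single function, which rises once and then falls, this is a problem in one variable.

Sections \ref{section:pendulum} and \ref{section:existence} contain the whole proof of the main theorem (Theorem \ref{theorem:main}), with embeddedness included, and use only calculus. In Section \ref{section:multiplicity} we recover the other two results of \cite{CFS} on prisms. We show that there are always at least two surfaces, now also in the cube, where we find four. We also show that any immersed surface of this type with three reflection symmetries is embedded. No result of \cite{CFS} is used. That paper also proves a separate theorem, on eigenvalue maximizing metrics and surfaces in a product of three $3$-balls, which we do not treat.

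We close with some comments on earlier work. Minimal surfaces of the form $f(x_1)+g(x_2)+h(x_3)=0$ are classical, and we claim no novelty for the surfaces themselves. They were studied systematically by J. Weingarten \cite{W}, and the Schwarz $P$- and $D$-surfaces are among them; see \cite[II.5.2]{N}. D. Kim and Y. Ogata \cite{KO} studied a family of this form containing the $P$-surface. (For these attributions we rely on the accounts in \cite{HL} and \cite{F}.) The closest formula we know is in the paper of S. Finch \cite{F}, where the cubic $P$-surface is written in an equivalent of the form above with $\theta_i=2\pi/3$. Orthorhombic deformations of the $P$-surface are also well known through their Weierstrass data \cite{FH}, \cite{Me}. M. Koiso, P. Piccione and T. Shoda \cite{KPS} observed that the shape of the lattice does not vary injectively along the tetragonal family, which suggests non-uniqueness. H. Chen and M. Weber \cite{CW} used Schwarz--Christoffel maps and the intermediate value theorem to construct related minimal hexagons, and our last proof uses such maps in a similar way. What we add is the observation that, with the amplitudes as parameters, one can read off the free boundary condition and the topology, and reach every prism, in a few lines.

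\section{Preliminaries: the pendulum and its period} \label{section:pendulum}

For $\theta\in(0,\pi)$ let $\phi=\phi_\theta:\R\to\R$ be the solution of
\begin{equation} \label{equation:pendulum}
 (\sin\theta)\,\phi''=-\sin\phi,\qquad \phi(0)=\theta,\quad \phi'(0)=0 .
\end{equation}
Conservation of energy gives
\begin{equation} \label{equation:energy}
 (\sin\theta)\,(\phi')^2=2(\cos\phi-\cos\theta).
\end{equation}
The function $\phi$ is even and oscillates between $\theta$ and $-\theta$, and $\phi'=0$ exactly where $\phi=\pm\theta$. It decreases strictly from $\theta$ to $-\theta$ on an interval $[0,T(\theta)]$, and it vanishes at the midpoint. Put
\[
 m=\sin^2\tfrac{\theta}{2},\quad D=1-m\sin^2t,\quad
 K=\int_0^{\pi/2}D^{-1/2}\,dt,\quad E=\int_0^{\pi/2}D^{1/2}\,dt .
\]
The substitution $\sin\frac\phi2=\sin\frac\theta2\,\sin t$ gives the familiar formula
\begin{equation} \label{equation:period}
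 T(\theta)=\int_{-\theta}^{\theta}\sqrt{\frac{\sin\theta}{2(\cos\phi-\cos\theta)}}\;d\phi=2\sqrt{\sin\theta}\;K .
\end{equation}

\begin{lemma} \label{lemma:period}
The function $T$ tends to $0$ at both ends of $(0,\pi)$, and
\begin{equation} \label{equation:limits}
 \lim_{\theta\to0}\frac{\theta}{T(\theta)^2}=\frac1{\pi^2},\qquad
 \lim_{\theta\to\pi}\frac{\pi-\theta}{T(\theta)^2}=0 .
\end{equation}
There is $\theta_*\in(0,\pi)$ such that $T$ is strictly increasing on $(0,\theta_*]$ and strictly decreasing on $[\theta_*,\pi)$.
\end{lemma}

\begin{proof}
We have $K\to\pi/2$ as $\theta\to0$, and $K\to\infty$ as $\theta\to\pi$. By \eqref{equation:period} this gives \eqref{equation:limits}, and also $T\to0$ as $\theta\to0$. Since $D$ is at least as large as both $\cos^2t$ and $\cos^2\frac\theta2$, we have $D^{1/2}\geq(\cos t)^{3/4}(\cos\frac\theta2)^{1/4}$. Hence $T\leq C(\cos\frac\theta2)^{1/4}$, and $T\to0$ as $\theta\to\pi$.

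Next we use Legendre's formula $2m(1-m)\,dK/dm=E-(1-m)K$. It is obtained by integrating in $t$ the identity
\[
 2m(1-m)\,\partial_m D^{-1/2}+m\,\partial_t\big(D^{-1/2}\sin t\cos t\big)=D^{1/2}-(1-m)D^{-1/2}.
\]
Since $\cos\theta=1-2m$, $\sin^2\theta=4m(1-m)$ and $dm/d\theta=\frac12\sin\theta$, we get
\begin{equation} \label{equation:derivative}
 \sqrt{\sin\theta}\;T'(\theta)=(1-2m)K+4m(1-m)\frac{dK}{dm}=2E-K .
\end{equation}
The right side is strictly decreasing in $\theta$, because $E$ decreases and $K$ increases. As $T$ is positive and tends to $0$ at both ends, $T'$ changes sign exactly once.
\end{proof}

\section{Three pendulums and minimal surfaces in prisms} \label{section:existence}

Call $\Theta=(\theta_1,\theta_2,\theta_3)$ {\em admissible} if $0<\theta_i<\pi$ and $\theta_1+\theta_2+\theta_3=2\pi$. For such a triple we write $\phi_i=\phi_{\theta_i}$ and $T_i=T(\theta_i)$, and we define
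\begin{gather*}
 \Phi(x)=\phi_1(x_1)+\phi_2(x_2)+\phi_3(x_3),\\
 P_\Theta=\prod_{i=1}^3[-T_i,T_i],\qquad
 \Sigma_\Theta=\{x\in P_\Theta:\ \Phi(x)=0\}.
\end{gather*}
Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$.

\begin{proposition} \label{proposition:surface}
The set $\Sigma_\Theta$ is a smooth embedded minimal surface which meets $\partial P_\Theta$ orthogonally. It has genus $0$ and $6$ boundary components, one interior to each face, and it is invariant under the reflections in the coordinate planes.
\end{proposition}

\begin{proof}
The invariance holds because each $\phi_i$ is even. We check the other claims in four steps.

\smallskip\noindent
1) {\em Smoothness.} At a critical point of $\Phi$ we have $\phi_i=\pm\theta_i$ for all $i$. There $\Phi$ equals $\pm2\pi$ or $\pm(2\pi-2\theta_k)$ for some $k$, and none of these is zero. So $\{\Phi=0\}$ is a smooth embedded surface in $\R^3$.

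\smallskip\noindent
2) {\em Minimality.} Up to a nonzero factor, the mean curvature of this surface is
\[
 \|\nabla\Phi\|^2\Delta\Phi-\nabla^2\Phi(\nabla\Phi,\nabla\Phi)=\sum_{i\neq j}\phi_i''\,(\phi_j')^2 .
\]
Multiply by $-\frac12\sin\theta_1\sin\theta_2\sin\theta_3$ and use \eqref{equation:pendulum} and \eqref{equation:energy}. The result is
\begin{multline*}
 \sum_{(i,j,k)}\sin\theta_k\,\sin\phi_i\,(\cos\phi_j-\cos\theta_j)\\
 =\sum_{k=1}^3\big[\sin\theta_k\,\sin(\phi_i+\phi_j)-\sin\phi_k\,\sin(\theta_i+\theta_j)\big].
\end{multline*}
On the surface $\phi_i+\phi_j=-\phi_k$, while $\theta_i+\theta_j=2\pi-\theta_k$. So each bracket vanishes.

\smallskip\noindent
3) {\em The boundary condition.} On an edge of $P_\Theta$ parallel to the $x_k$-axis,
\[
 \Phi\leq\theta_k-\theta_i-\theta_j=2\theta_k-2\pi<0,
\]
so the surface misses the edges and vertices. On the faces $x_i=\pm T_i$ we have $\partial_i\Phi=\phi_i'(\pm T_i)=0$, so the surface meets them orthogonally.

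\smallskip\noindent
4) {\em Topology.} In $P_\Theta$ the function $\Phi$ is strictly decreasing in each $|x_i|$. At the center of a face $x_i=\pm T_i$ it equals $2\pi-2\theta_i>0$. It decreases strictly along the rays in the face from that point, and it is negative on the edges. So $\{\Phi\geq0\}$ meets each face in a closed star-shaped disk interior to the face.

Likewise $\Phi(0)>0$, and $\Phi$ decreases strictly along the segment from $0$ to any $y\in\partial P_\Theta$. This segment meets $\Sigma_\Theta$ exactly once if $\Phi(y)\leq0$, and not at all otherwise. Radial projection is therefore a homeomorphism from the compact set $\Sigma_\Theta$ onto $\partial P_\Theta$ with the interiors of the six disks removed.
\end{proof}

We now choose the angles to fit a given prism.

\begin{lemma} \label{lemma:fit}
Let $a_1,a_2,a_3$ be positive, with $a_3\geq a_1$ and $a_3\geq a_2$. There are an admissible triple with $\theta_1\leq\theta_*\leq\theta_2$ and a number $\lambda>0$ such that $T(\theta_i)=\lambda a_i$ for $i=1,2,3$.
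\end{lemma}

\begin{proof}
Let $\theta_3$ vary in $(0,\pi)$ and put $\lambda=T(\theta_3)/a_3$. For $i=1,2$ we have $0<\lambda a_i\leq T(\theta_*)$. By Lemma \ref{lemma:period} there are unique $\theta_1\in(0,\theta_*]$ and $\theta_2\in[\theta_*,\pi)$ with $T(\theta_i)=\lambda a_i$, and they depend continuously on $\theta_3$. We need a zero of
\[
 S=\theta_1+\theta_2+\theta_3-2\pi .
\]
At both ends of the range of $\theta_3$ we have $\lambda\to0$, so $\theta_1\to0$ and $\theta_2\to\pi$. Thus $S\to-\pi$ as $\theta_3\to0$. As $\theta_3\to\pi$, the limits \eqref{equation:limits} give
\[
 \frac{S}{\lambda^2}=a_1^2\,\frac{\theta_1}{T(\theta_1)^2}-a_2^2\,\frac{\pi-\theta_2}{T(\theta_2)^2}-a_3^2\,\frac{\pi-\theta_3}{T(\theta_3)^2}\longrightarrow\frac{a_1^2}{\pi^2}>0 .
\]
So $S$ changes sign, and it vanishes somewhere.
\end{proof}

The main theorem follows at once.

\begin{theorem} \label{theorem:main}
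Every rectangular prism $P=\prod_{i=1}^3[-a_i,a_i]$ contains an embedded free boundary minimal surface of genus $0$ with $6$ boundary components, one interior to each face. The surface is invariant under the reflections in the coordinate planes.
\end{theorem}

\begin{proof}
Number the axes so that $a_3$ is largest, and take $\Theta$ and $\lambda$ from Lemma \ref{lemma:fit}. Then $P=\lambda^{-1}P_\Theta$, and by Proposition \ref{proposition:surface} the surface $\lambda^{-1}\Sigma_\Theta$ has the stated properties.
\end{proof}

\section{Multiplicity and embeddedness} \label{section:multiplicity}

We count surfaces as subsets of $P$. As in \cite{CFS}, surfaces related by a symmetry of the prism are not identified.

\begin{theorem} \label{theorem:multiplicity}
Every rectangular prism contains at least two surfaces as in Theorem \ref{theorem:main}. The cube contains at least four.
\end{theorem}

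\begin{proof}
First we check that $\Theta$ can be recovered from the surface $\lambda^{-1}\Sigma_\Theta\subset P$. This surface passes through $\frac12(a_1,a_2,a_3)$, which corresponds to the point where all three $\phi_i$ vanish. By \eqref{equation:energy} we have $(\phi_i')^2=2\tan\frac{\theta_i}2$ there. So the tangent plane at this point determines the three numbers $\tan\frac{\theta_i}2$ up to a common positive factor. The angles increase strictly with that factor, and their sum is $2\pi$, so they are determined. It is therefore enough to count triples.

Let $a_3$ be largest. Lemma \ref{lemma:fit} gives a triple with $\theta_1\leq\theta_*\leq\theta_2$. With the indices $1$ and $2$ exchanged, it gives one with $\theta_2\leq\theta_*\leq\theta_1$. If the two coincide, then $\theta_1=\theta_2=\theta_*$, so $\lambda a_1=\lambda a_2=\max T\geq\lambda a_3$ and $P$ is a cube.

For the cube we show that $\theta_*>2\pi/3$. At $\theta=2\pi/3$ we have $D=\cos^2t+\frac14\sin^2t$. The function $2D^{1/2}-D^{-1/2}$ is strictly concave in $D$, and it equals $1$ at $D=1$ and $-1$ at $D=\frac14$. Hence
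\[
 2E-K>\int_0^{\pi/2}(\cos^2t-\sin^2t)\,dt=0,
\]
and $T'(2\pi/3)>0$ by \eqref{equation:derivative}. The triple of Lemma \ref{lemma:fit} thus has $\theta_2>2\pi/3$, so its entries are not all equal. It has at least three distinct permutations, all of which fit the cube, and $(\frac{2\pi}3,\frac{2\pi}3,\frac{2\pi}3)$ is a fourth triple.
\end{proof}

Our surfaces needed no proof of embeddedness. For completeness we also prove the general embeddedness theorem of \cite{CFS}; nothing above depends on it. Let $R_i$ be the reflection of $\R^3$ in the plane $x_i=0$. Invariance of an immersion $x:M\to P$ under the $R_i$ means, as it does there, that $M$ carries commuting involutions $\rho_1,\rho_2,\rho_3$ with $x\circ\rho_i=R_i\circ x$.

\begin{theorem} \label{theorem:embedded}
Let $M$ have genus $0$ and $6$ boundary components. Let $x:M\to P$ be a free boundary minimal immersion which takes one boundary component into each face and is invariant under $R_1,R_2,R_3$. Then $x$ is an embedding.
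\end{theorem}

\begin{proof}
We cut $M$ into eight hexagons and show that each is a graph.

\smallskip\noindent
1) {\em The hexagon.} Attach a disk to each boundary component and extend the $\rho_i$ by coning. Every finite group of homeomorphisms of $\mathbb S^2$ is conjugate to a subgroup of $O(3)$ (Ker\'ekj\'art\'o's theorem, see \cite{Ko}), so we may take the $\rho_i$ to be orthogonal. Each $\rho_i$ exchanges two of the disks and fixes the centers of the other four, so it is a reflection. The three reflections are distinct and commute, so we may take their mirrors to be the coordinate planes. The disk belonging to the face $x_i=a_i$ is then centered at $\pm e_i$, say at $e_i$. It misses the $i$th mirror and meets each of the other two in a diameter.

The closed positive octant therefore meets $M$ in a hexagon $H$, whose eight reflected images cover $M$. Its sides in cyclic order are
\[
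 \gamma_1,\ \mu_3,\ \gamma_2,\ \mu_1,\ \gamma_3,\ \mu_2,
\]
where $x_i=a_i$ on $\gamma_i$ and $\rho_i$ fixes $\mu_i$ pointwise. We give $H$ the conformal structure induced by $x$.

\smallskip\noindent
2) {\em The coordinate functions.} The function $x_i$ is harmonic, equal to $0$ on $\mu_i$ and equal to $a_i$ on $\gamma_i$. On the other four sides it satisfies the Neumann condition, by symmetry or by the free boundary condition. Let $w_i$ map $H$ conformally onto a rectangle $[0,a_i]\times[0,b_i]$, with $\mu_i$ going to the left side and $\gamma_i$ to the right side. Then $\operatorname{Re}w_i$ solves the same mixed problem. Reflecting across the horizontal sides and applying the maximum principle, we get $x_i=\operatorname{Re}w_i$. In particular $x_i\geq0$ on $H$, with equality only on $\mu_i$.

\smallskip\noindent
3) {\em The map $(x_1,x_2)$ is injective on $H$.} Identify $H$ conformally with the closed unit disk. Let $Q_k(z)$ be the monic quadratic whose roots are the two vertices of $H$ lying on neither $\gamma_k$ nor $\mu_k$; these are opposite vertices. The Schwarz--Christoffel formula gives $(w_i')^2=c_i/(Q_jQ_k)$ with $c_i\neq0$. Hence
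\[
 h=\Big(\frac{dw_2}{dw_1}\Big)^2=\frac{c_2\,Q_2}{c_1\,Q_1}.
\]
This function is real on the unit circle, since $w_1$ and $w_2$ send each side of $H$ to a horizontal or vertical segment. Its two simple zeros separate its two poles on the circle, so it maps each of the two arcs between the poles onto $\R$. Having degree two, it takes no real value inside the disk.

Write $w_1=x_1+\sqrt{-1}\,y$. In the interior of $H$ we now have
\[
 \frac{\partial x_2}{\partial y}=-\operatorname{Im}\frac{dw_2}{dw_1}\neq0 .
\]
So $x_2$ is strictly monotone on each level segment $\{x_1=c\}$ with $0<c<a_1$. It is also strictly monotone on the two remaining level sets $\mu_1$ and $\gamma_1$, which $w_2$ maps injectively into horizontal sides. This proves the claim.

\smallskip\noindent
4) {\em Conclusion.} Suppose that $x(gp)=x(g'p')$, where $p,p'\in H$ and $g,g'$ are products of the $\rho_i$. Taking absolute values of the coordinates gives $x(p)=x(p')$, so $p=p'$. Then $g^{-1}g'$ is a product of reflections $\rho_i$ for which $x_i(p)=0$. For each such $i$ we have $p\in\mu_i$, so $\rho_i$ fixes $p$. Hence $gp=g'p'$, and $x$ is an injective immersion of a compact surface.
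\end{proof}

\end{document}
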